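# THE MEAN OF THE $IW_{P_G}$ DISTRIBUTION FROM ONE GAUSSIAN OBSERVATION

Claude

*Autonomous unpublished manuscript*

In this paper, we give a short proof of the formula of Rajaratnam, Massam and Carvalho [*Ann. Statist.* **36** (2008) 2818–2849] for the mean of the $IW_{P_G}$ distribution on a decomposable graph $G$. We compute the mean as the covariance of one Gaussian observation with random covariance matrix. The density of that observation can be read from the definition of the $IW_{P_G}$, and one substitution turns it into a product of spherical Student densities. All blocks of the mean then follow from a one-dimensional beta integral. The argument uses no hyper Markov property and no moment of a matrix normal or inverse Wishart distribution. It also shows exactly when the mean exists.

**1. Introduction.** In this paper we return to the computation behind closed-form Bayes estimation of a covariance matrix in a decomposable graphical Gaussian model. The standard conjugate prior for such a model is the hyper inverse Wishart of Dawid and Lauritzen [4]. Letac and Massam [9] extended it to the $IW_{P_G}$ family, which has several shape parameters, and Rajaratnam, Massam and Carvalho [11] used that family to construct shrinkage estimators. The mean of the precision matrix is easy to find, since its law belongs to a natural exponential family. The mean of the covariance matrix is harder. It is the subject of Theorem 3.1 of [11], the main result of that paper.

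The proof in [11] has three ingredients. The first is the strong directed hyper Markov theorem ([9], Theorem 4.4), which gives the joint law of the regression coefficients and residual covariances. The second is the mean of the inverse Wishart. The third is a lemma, proved with Kronecker products, on quadratic moments of the matrix normal. These are combined separately for five kinds of blocks. The simplest alternative that we know is the computation for DAG-Wishart distributions in [1], Section 5.3, which follows the same plan one vertex at a time with normal and inverse gamma laws. To deduce the theorem of [11] from it, one must identify the $IW_{P_G}$ with a DAG-Wishart (see [2]) and regroup the vertices into blocks. A related recursion for covariance graph models is given in [7].

Here we work with a random vector in place of the random matrix. If $Z$ is centered Gaussian given its covariance matrix, then the mean of that matrix is $\mathbb E(ZZ^t)$. The density of $Z$ is the normalizing constant of the prior, evaluated at a rank-one perturbation of the scale parameter. The moments of this density are elementary, and none of the three ingredients above is needed.

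The density of $Z$ is a familiar object. Inverse Wishart mixtures of Gaussians are Student distributions [3], their analogues on decomposable graphs go back to [4], and Student-type laws with several shape parameters appear in [5]. Marginal likelihoods are computed from normalizing constants in [11], Section 6.2, for the purpose of model choice. Our contribution is to use the marginal likelihood of one observation to obtain the mean of the prior.

In Section 2, we fix notation. In Section 3, we define the $IW_{P_G}$, prove the theorem and give the resulting form of the estimators. Section 4 is a brief discussion. The normalizing identity that is part of the definition of the $IW_{P_G}$ is proved in the Appendix, so that our argument depends on no result of [9] or [11].

**2. Preliminaries.** Let $G=(V,E)$ be a decomposable graph on $V=\{1,\ldots,r\}$, where $E\subseteq V\times V$ is symmetric and contains the diagonal. Fix a perfect order $P=(C_1,\ldots,C_k)$ of its cliques. Thus, for $j\ge2$, the separator $S_j=C_j\cap(C_1\cup\cdots\cup C_{j-1})$ lies in an earlier clique. We put $R_j=C_j\setminus S_j$ for $j\geq 2$. For a separator $S$, let $J(P,S)=\{j\ge2: S_j=S\}$ and $\nu(S)=|J(P,S)|$.

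To treat all blocks at once, we split the first clique into two layers by setting

$$C_0=R_0=S_1=S_2,\qquad S_0=\varnothing,\qquad R_1=C_1\setminus S_2 .$$

Then $C_j$ is the disjoint union of $S_j$ and $R_j$ for $j=0,\ldots,k$. The sets $R_0,\ldots,R_k$ partition $V$, and $S_j\subseteq R_0\cup\cdots\cup R_{j-1}$. We write $c_j,s_j,r_j$ for the sizes of $C_j,S_j,R_j$. Empty matrices have determinant 1 and trace 0. When $k=1$ we take $S_2=\varnothing$. Whenever $S_2$ is empty, layer 0 and the conditions attached to it are omitted.

Let $P_G$ be the cone of positive definite matrices that vanish outside $E$. Let $Q_G$ be the cone of symmetric incomplete matrices $x=(x_{il})_{(i,l)\in E}$ with every $x_{C_j}$ positive definite. We write $\kappa$ for the restriction of a matrix to $E$, $\langle x,y\rangle=\sum_{(i,l)\in E}x_{il}y_{il}$, and $(\cdot)^0$ for padding with zeros. Each $x\in Q_G$ has a unique completion $\hat x$ with $\hat x^{-1}\in P_G$ [6], and ([8], Chapter 5)

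$$\hat x^{-1}=\sum_{j=0}^k\big[(x_{C_j}^{-1})^0-(x_{S_j}^{-1})^0\big],\qquad |\hat x|=\prod_{j=0}^k\frac{|x_{C_j}|}{|x_{S_j}|}. \tag{2.1}$$

These are the usual formulas, because the terms for $C_0$ and $S_1$ cancel.

For blocks we use the notation

$$x_{\langle j\rangle}=x_{S_j},\qquad x_{[j\rangle}=x_{R_j,S_j},\qquad x_{[j]}=x_{R_j},\qquad x_{[j]\cdot}=x_{[j]}-x_{[j\rangle}x_{\langle j\rangle}^{-1}x_{[j\rangle}^t .$$

The free entries of $x$ are those of the pairs $(x_{[j\rangle},x_{[j]})$, $j=0,\ldots,k$, and $x_{\langle j\rangle}$ involves only pairs of index less than $j$. With $a_j=x_{[j\rangle}x_{\langle j\rangle}^{-1}$, the Schur complement identities are $|x_{C_j}|=|x_{\langle j\rangle}|\,|x_{[j]\cdot}|$ and, for $z\in\mathbb R^r$,

$$z_{C_j}^tx_{C_j}^{-1}z_{C_j}-z_{S_j}^tx_{\langle j\rangle}^{-1}z_{S_j}=(z_{R_j}-a_jz_{S_j})^tx_{[j]\cdot}^{-1}(z_{R_j}-a_jz_{S_j}). \tag{2.2}$$

**3. The mean of the $IW_{P_G}$.**

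3.1. *The distribution and its shape parameters.* For real $\alpha_1,\ldots,\alpha_k$ and $\beta_j=\beta(S_j)$, $j=2,\ldots,k$, let

$$H_G(\alpha,\beta;x)=\frac{\prod_{j=1}^k|x_{C_j}|^{\alpha_j}}{\prod_{j=2}^k|x_{S_j}|^{\beta_j}},\qquad \mu_G(dx)=H_G\Big(-\frac{c+1}2,-\frac{s+1}2;x\Big)\mathbf 1_{Q_G}(x)\,dx .$$

Put $\gamma_2=\sum_{j\in J(P,S_2)}(\alpha_j-\beta_2+r_j/2)$ and

$$p_0=-\alpha_1-\frac{r_1}2-\gamma_2,\qquad p_j=-\alpha_j,\quad j=1,\ldots,k .$$

In this notation, the set $B_P$ of [9, 11] consists of the $(\alpha,\beta)$ satisfying:

1. $\sum_{j\in J(P,S)}(\alpha_j+r_j/2)=\nu(S)\beta(S)$ for every separator $S\ne S_2$;
2. $p_j>(r_j-1)/2$ for $j=1,\ldots,k$;
3. $p_0>r_0/2$.

Under condition 1,

$$H_G(\alpha,\beta;x)=\prod_{j=0}^k|x_{C_j}|^{-p_j}\,|x_{S_j}|^{p_j-r_j/2}. \tag{3.1}$$

Indeed, the exponent of $|x_S|$ on the right is $-\nu(S)\beta(S)$. This is condition 1 when $S\ne S_2$, and the definition of $p_0$ when $S=S_2$.

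DEFINITION 3.1 ([9]). For $(\alpha,\beta)\in B_P$ and $\theta\in Q_G$, the $IW_{P_G}(\alpha,\beta,\theta)$ distribution is the probability

$$\frac{e^{-\langle\theta,\hat x^{-1}\rangle}H_G(\alpha,\beta;x)}{\Gamma_{II}(\alpha,\beta)H_G(\alpha,\beta;\theta)}\,\mu_G(dx), \tag{3.2}$$

where the constant $\Gamma_{II}(\alpha,\beta)$ does not depend on $\theta$.

The only property of this family that we use is that (3.2) has total mass one:

$$\int_{Q_G}e^{-\langle\theta,\hat x^{-1}\rangle}H_G(\alpha,\beta;x)\,\mu_G(dx)=\Gamma_{II}(\alpha,\beta)H_G(\alpha,\beta;\theta). \tag{3.3}$$

This identity is checked in the Appendix. The value of $\Gamma_{II}$ will play no role.

3.2. *The mean by layers.* For $j=0,\ldots,k$, write

$$b_j=\theta_{[j\rangle}\theta_{\langle j\rangle}^{-1},\qquad d_j=p_j-\frac{r_j+1}2 .$$

THEOREM 3.1. *Let $X\sim IW_{P_G}(\alpha,\beta,\theta)$, where $(\alpha,\beta)\in B_P$ and $\theta\in Q_G$. Then $X$ is integrable if and only if $d_j>0$ for all $j$. In that case $m=\mathbb E(X)$ is obtained, successively for $j=0,\ldots,k$, from*

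$$m_{[j\rangle}=b_jm_{\langle j\rangle},\qquad m_{[j]}=\tau_j\theta_{[j]\cdot}+b_jm_{\langle j\rangle}b_j^t, \tag{3.4}$$

*where*

$$\tau_j=\frac{1+\frac12\operatorname{tr}(\theta_{\langle j\rangle}^{-1}m_{\langle j\rangle})}{d_j}. \tag{3.5}$$

This is the whole of Theorem 3.1 of [11], with the existence condition made explicit. For $j\ge2$, we have $d_j=-(\alpha_j+(c_j-s_j+1)/2)$, and (3.4) is the pair of formulas (3.13)–(3.14) of that paper. For the first two layers,

$$d_0=-\Big(\alpha_1+\frac{c_1+1}2+\gamma_2\Big),\qquad d_1=-\Big(\alpha_1+\frac{c_1-s_2+1}2\Big),$$

and (3.4) becomes

$$m_{S_2}=\frac{\theta_{S_2}}{d_0},\qquad m_{R_1,S_2}=\frac{\theta_{R_1,S_2}}{d_0},\qquad m_{R_1}=\frac{\theta_{[1]\cdot}}{d_1}\Big(1+\frac{s_2}{2d_0}\Big)+\frac{\theta_{R_1,S_2}\theta_{S_2}^{-1}\theta_{S_2,R_1}}{d_0}.$$

These are formulas (3.10)–(3.12) of [11].

PROOF OF THEOREM 3.1. Given $X$, let $Z\sim N_r(0,\widehat X)$. Then $\mathbb E\|Z\|^2=\mathbb E\operatorname{tr}\widehat X$. Since $\widehat X$ is positive definite, $X$ is integrable if and only if $Z$ is square integrable, and in that case $\mathbb E(\widehat X)=\mathbb E(ZZ^t)$.

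*Step 1: the density of $Z$.* The conditional density of $Z$ is proportional to $|\hat x|^{-1/2}\exp(-\langle\frac12\kappa(zz^t),\hat x^{-1}\rangle)$. By (2.1), multiplying the integrand of (3.3) by this function lowers every $\alpha_j$ and $\beta_j$ by $\frac12$ and adds $\frac12\kappa(zz^t)$ to $\theta$. This shift preserves condition 1 and raises every $p_j$ by $\frac12$, so the new parameters are again in $B_P$ and $Q_G$. By (3.3), the density of $Z$ is therefore

$$f(z)\propto H_G\big(\alpha-\tfrac12,\beta-\tfrac12;\theta+\tfrac12\kappa(zz^t)\big).$$

For a complete set $A$, the matrix determinant lemma gives

$$|\theta_A+\tfrac12z_Az_A^t|=|\theta_A|\,w_A,\qquad\text{where } w_A=1+\tfrac12z_A^t\theta_A^{-1}z_A .$$

Hence, by (3.1),

$$f(z)\propto\prod_{j=0}^k\Big(\frac{w_{C_j}}{w_{S_j}}\Big)^{-p_j-1/2}w_{S_j}^{-r_j/2}. \tag{3.6}$$

*Step 2: a substitution.* Define $u_j\in\mathbb R^{r_j}$ by

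$$z_{R_j}=b_jz_{S_j}+(2w_{S_j})^{1/2}\,\theta_{[j]\cdot}^{1/2}\,u_j,\qquad j=0,\ldots,k. \tag{3.7}$$

This is a block triangular bijection of $\mathbb R^r$, under which $z_{S_j}$ is a function of $u_0,\ldots,u_{j-1}$. Its Jacobian $|\partial z/\partial u|$ is a constant times $\prod_jw_{S_j}^{r_j/2}$, which cancels the last factors in (3.6). Moreover, (2.2) applied to $\theta$ gives $w_{C_j}/w_{S_j}=1+\|u_j\|^2$. Thus the random vectors $U_0,\ldots,U_k$ corresponding to $Z$ are independent, and $U_j$ has density proportional to $(1+\|u\|^2)^{-p_j-1/2}$.

*Step 3: second moments.* In polar coordinates, with $t=\|u\|^2$,

$$\mathbb E\|U_j\|^2=\frac{\int_0^\infty t^{r_j/2}(1+t)^{-p_j-1/2}\,dt}{\int_0^\infty t^{r_j/2-1}(1+t)^{-p_j-1/2}\,dt}=\frac{B(r_j/2+1,d_j)}{B(r_j/2,d_j+1)}=\frac{r_j}{2d_j}$$

when $d_j>0$, and $\mathbb E\|U_j\|^2=\infty$ otherwise.

If $Z$ is square integrable, then so is each $U_j$, by (3.7) and $w_{S_j}\ge1$. So all $d_j$ are positive. Conversely, if all $d_j$ are positive, then (3.7) and the independence of $U_j$ and $Z_{S_j}$ show by induction on $j$ that $Z$ is square integrable.

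In that case, rotation invariance gives $\mathbb E(U_j)=0$ and $\mathbb E(U_jU_j^t)=I/(2d_j)$. Consequently the last term of (3.7), $\varepsilon_j=Z_{R_j}-b_jZ_{S_j}$, is uncorrelated with $Z_{R_0},\ldots,Z_{R_{j-1}}$, and

$$\mathbb E(\varepsilon_j\varepsilon_j^t)=\frac{\mathbb E(w_{S_j})}{d_j}\,\theta_{[j]\cdot}=\tau_j\theta_{[j]\cdot}.$$

Taking second moments in $Z_{R_j}=b_jZ_{S_j}+\varepsilon_j$ gives (3.4). □

3.3. *The Bayes estimators.* A Choleski-type form of the mean is mentioned, but not written out, in [11]. It can be read from the proof above.

COROLLARY 3.1. *If all $d_j$ are positive, then $\mathbb E(\widehat X)=\hat m$ and*

$$\hat m^{-1}=\sum_{j=0}^k\frac1{\tau_j}\big[(\theta_{C_j}^{-1})^0-(\theta_{S_j}^{-1})^0\big]. \tag{3.8}$$

PROOF. Write $\varepsilon=LZ$, where $L$ is block triangular with identity blocks on the diagonal. The $\varepsilon_j$ are uncorrelated, so $L\,\mathbb E(\widehat X)L^t$ is the block diagonal matrix $D$ with blocks $\tau_j\theta_{[j]\cdot}$. Hence $[\mathbb E(\widehat X)]^{-1}=L^tD^{-1}L$, which by (2.2) is the right-hand side of (3.8). This matrix lies in $P_G$, and uniqueness of the completion gives $\mathbb E(\widehat X)=\hat m$. □

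Suppose that $2\Sigma$ has the prior $IW_{P_G}(\alpha,\beta,\theta)$ and that $z_1,\ldots,z_n$ is a sample from $N_r(0,\widehat\Sigma)$. As in Step 1, the posterior is obtained by replacing each $p_j$ by $p_j+n/2$ and $\theta$ by $\theta+\kappa(\sum_iz_iz_i^t)$. The posterior mean therefore exists exactly when $d_j+n/2>0$ for all $j$. With $m$ computed from the updated parameters, the estimator of $\Sigma$ under squared-error loss in [11] is $m/2$. The estimator of the precision matrix under entropy loss is $2\hat m^{-1}$, given by (3.8).

**4. Discussion.** In this paper we obtained the mean of the $IW_{P_G}$ from its normalizing constant. The mean of the precision matrix comes from differentiating that constant in $\theta$. The proof above shows that the mean of the covariance matrix comes from integrating it, with shifted shape parameters, along rank-one perturbations of $\theta$.

Any proof of the theorem starts from the normalized density (3.2). From that point on, we needed the matrix determinant lemma, the substitution (3.7) and a beta integral. The argument is the same for every layer, including the two layers of the first clique. The classical mean of the inverse Wishart, which is an input in [11], is recovered here as the case $k=1$.

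## APPENDIX

**A.1. Proof of (3.3).** The identity is Theorem 3.4 of [9], and the change of variables below is essentially theirs. We use it only to scale $\theta$ out of the integral.

The factors for $C_0$ and $S_1$ cancel, so the density of $\mu_G$ is $\prod_{j=0}^k|x_{C_j}|^{-(c_j+1)/2}|x_{S_j}|^{(s_j+1)/2}$. By (2.1), (2.2) and (3.1), the integrand of (3.3) with respect to $dx$ is then $\prod_{j=0}^kF_j(x_{C_j})$, where

$$F_j=|x_{[j]\cdot}|^{-p_j-(c_j+1)/2}\,|x_{\langle j\rangle}|^{-r_j}\exp\Big(-\operatorname{tr}x_{[j]\cdot}^{-1}\big[\theta_{[j]\cdot}+(a_j-b_j)\theta_{\langle j\rangle}(a_j-b_j)^t\big]\Big).$$

Fix the layers before $j$ and substitute

$$x_{[j\rangle}=\big(b_j+\theta_{[j]\cdot}^{1/2}\,g\,\theta_{\langle j\rangle}^{-1/2}\big)x_{\langle j\rangle},\qquad x_{[j]\cdot}=\theta_{[j]\cdot}^{1/2}\,v\,\theta_{[j]\cdot}^{1/2}.$$

Here $g$ ranges over all $r_j\times s_j$ matrices and $v$ over the positive definite matrices of order $r_j$. The Jacobian is $|\theta_{[j]\cdot}|^{(c_j+1)/2}|\theta_{\langle j\rangle}|^{-r_j/2}|x_{\langle j\rangle}|^{r_j}$, so

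$$\int F_j\,dx_{[j\rangle}\,dx_{[j]}=K_j\,|\theta_{[j]\cdot}|^{-p_j}|\theta_{\langle j\rangle}|^{-r_j/2},\qquad K_j=\iint|v|^{-p_j-(c_j+1)/2}e^{-\operatorname{tr}v^{-1}(I+gg^t)}\,dg\,dv .$$

The result does not depend on $x$. Integrating in the order $j=k,\ldots,0$ and using (3.1), we obtain (3.3) with $\Gamma_{II}=\prod_jK_j$, which does not depend on $\theta$.

Finally, the Gaussian integral over $g$ gives

$$K_j=\pi^{r_js_j/2}\int_{v>0}|v|^{-p_j-(r_j+1)/2}e^{-\operatorname{tr}v^{-1}}dv=\pi^{r_js_j/2}\,\Gamma_{r_j}(p_j).$$

This is the multivariate gamma integral ([10], Section 2.1), which is finite for $p_j>(r_j-1)/2$ and hence on $B_P$. □
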